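# Multi-soliton and kink–soliton solutions of the Klein-Gordon-Zakharov equations with positive real power terms

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Klein-Gordon-Zakharov equations with fractional power terms have explicit bell-type and kink-type waves. We prove that these waves can be superposed: there are exact solutions which converge exponentially, as $t\to+\infty$, to a sum of $N$ of them. No conserved energy and no stability of the waves is used. Let $|u|^m$ be the power in the acoustic equation. For every real $m\ge1$, bell-type waves with arbitrary distinct speeds are allowed, and kinks may be placed at both ends under an explicit condition. The exponentially convergent solutions are also classified. For bell-type waves there is exactly one if and only if every wave is spectrally stable. For $0<m<1$, where the nonlinearity is not Lipschitz, multi-solitons with large relative rapidities are constructed in a forward light cone.

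**Key words:** Klein-Gordon-Zakharov equations; Fractional power; Multi-soliton; Kink; Classification

## 1. Introduction

The subject of this paper is the Klein-Gordon-Zakharov system

$$\begin{cases}u_{tt}-u_{xx}+u+ru=0,\\ r_{tt}-\nu^2r_{xx}=(|u|^2)_{xx},\end{cases}\tag{1}$$

and its versions with general powers. The complex function $u$ is the electric field of a Langmuir wave, and the real function $r$ is the fluctuation of the ion density.

Single waves have been studied at length. In Ref.[1], Zhang, Hu and Ma introduced three versions of Eqs.(1) with fractional powers, and found bell-type, algebraic, kink-type and sinusoidal traveling waves by a sub-ODE method. Ref.[2] treats power law nonlinearities by bifurcation analysis, and Ref.[3] treats the stability of standing waves.

Less is known about several waves. The closest result is that of Alvarez and Esfahani [4], who constructed multi-solitons for Eqs.(1) with $\nu=1$ and an additional cubic term. Logarithmically separating pairs are studied in Ref.[5], and the Zakharov system in Ref.[6]. For the scalar Klein-Gordon equation, multi-solitons were constructed in Refs.[7,8], and families of them were studied in Ref.[9]. These works rely on conserved quantities. For the three systems of Ref.[1], the usual energy is available only at one exponent of the second system and one exponent of the third. We know of no multi-wave result for these systems. For Schrödinger equations, Ref.[10] gives kink–soliton trains with large relative speeds.

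We prove two theorems.

- Theorem 1 gives existence and classification of multi-wave solutions for all real $m\ge1$. It contains the existence theorem of Ref.[4], and its classification part appears to be new even for Eqs.(1).
- Theorem 2 gives multi-solitons in a light cone for the remaining powers $0<m<1$.

Several ideas are borrowed. Separating pulses were glued from their individual linear theories for dissipative equations in Ref.[11], and exponential dichotomies for moving potentials appear in Ref.[12]. High-frequency diagonalization is standard for hyperbolic traveling waves [13]. Contraction in a weaker norm is Kato's device [14].

Section 2 presents the equations and their single waves. Section 3 solves a subsidiary linear equation. Section 4 derives the multi-wave solutions, and Section 5 gives the conclusions.

## 2. The generalized equations and their single waves

We consider

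$$\begin{cases}u_{tt}-u_{xx}+V(u,r)=0,\\ r_{tt}-\nu^2r_{xx}=h(u)_{xx},\end{cases}\qquad V(u,r)=[g(|u|)+rf(|u|)]u,\quad h(u)=\beta|u|^m.\tag{2}$$

Here $\nu,m>0$, the functions $f,g$ are finite real linear combinations of nonnegative real powers, and $a=g(0)>0$. After rescaling $x$, the three systems of Ref.[1] are the following types, with $\nu=1$ and $b\beta\neq0$. The exponent $s$ is rational in Ref.[1], and is any positive real number here. The last column is used below.

| Type | $f(\rho)$ | $g(\rho)$ | $m$ | $(b_1,b_2)$ |
|---|---|---|---|---|
| I | $b\rho^s$ | $a+\alpha\rho^s$ | $s$ | $(\alpha,\,-b\beta\Lambda)$ |
| II | $b$ | $a+\alpha\rho^s+\alpha\rho^{2s}$ | $s$ | $(\alpha-b\beta\Lambda,\,\alpha)$ |
| III | $b$ | $a+\alpha\rho^s+\alpha\rho^{2s}$ | $2s$ | $(\alpha,\,\alpha-b\beta\Lambda)$ |

With $U=(u,v,r,w)$ we write Eqs.(2) as

$$\mathcal S(U):=\big(u_t-v,\ \ v_t-u_{xx}+V(u,r),\ \ r_t-\nu w_x,\ \ w_t-\nu r_x-\nu^{-1}h(u)_x\big)=0.\tag{3}$$

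For $l=0,-1$ put $X^l=H^{l+1}\times H^l\times H^l\times H^l$, and let $X=X^0$.

Let $|c|<1$, $|c|\ne\nu$ and $\Lambda=(1-c^2)^{-1}$. Set $y=x-ct-x_0$ and $\eta=\theta(cx-t)+\eta_0$. The functions

$$u=\phi(y)e^{i\eta},\qquad v=u_t,\qquad r=-\frac{\beta\phi^m}{\nu^2-c^2},\qquad w=-\frac{cr}{\nu}$$

solve (3) provided

$$\phi''+\theta^2\phi=\Lambda[g(\phi)+rf(\phi)]\phi.\tag{4}$$

We call this solution a *wave* if $\kappa^2:=a\Lambda-\theta^2>0$, $\phi>0$, and $\phi$ has finite limits at $\pm\infty$, at least one of them zero. It is a *bell* if both limits are zero. Otherwise it is a *kink*, and the nonzero limit is its *plateau*.

By the first integral of (4), $(\phi'/\phi)^2-\kappa^2$ is a combination of positive powers of $\phi$. Hence $\phi'/\phi$ and $\phi''/\phi$ are bounded and have limits, and $\phi$ is comparable to $e^{-\kappa|y|}$ at a zero end.

For Types I–III the first integral is the sub-ODE of Ref.[1],

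$$\phi'^2=\kappa^2\phi^2+B_1\phi^{s+2}+B_2\phi^{2s+2},\qquad B_1=\frac{2\Lambda b_1}{s+2},\quad B_2=\frac{\Lambda b_2}{s+1}.\tag{5}$$

Taking $\phi^{-s}$ as the unknown gives the familiar double-power profiles. The bells are

$$\phi^s=\frac{2\kappa^2}{\sqrt{B_1^2-4\kappa^2B_2}\,\cosh(s\kappa y)-B_1},\tag{6}$$

where either $B_2<0$, or $B_2\ge0$ and $B_1<-2\kappa\sqrt{B_2}$. The kinks are

$$\phi^s=\frac{\kappa/\sqrt{B_2}}{1+e^{\pm s\kappa y}},\qquad B_2>0,\quad B_1=-2\kappa\sqrt{B_2}.\tag{7}$$

A *train* is a family of waves $U_1,\dots,U_N$, $N\ge2$, with $c_1<\dots<c_N$ and arbitrary positions and phases. All of them are bells, except that $U_1$ may have a plateau at $-\infty$ and $U_N$ may have one at $+\infty$. Put

$$R=\sum_jU_j=(u_*,v_*,r_*,w_*),\qquad \Phi=\sum_j\phi_j,\qquad \Psi=\sum_{i<j}\min(\phi_i,\phi_j).$$

Let $\kappa_*=\min_j\kappa_j$. For $i<j$ we have $\phi_i\le Ce^{-\kappa_*(x-c_it)}$ and $\phi_j\le Ce^{\kappa_*(x-c_jt)}$ on the whole line. Therefore

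$$\|\Psi(t)\|_{L^2\cap L^\infty}\le Ce^{-\gamma t},\qquad \gamma:=\tfrac12\kappa_*\min_j(c_{j+1}-c_j).\tag{8}$$

## 3. The subsidiary linear equation

In this section $m\ge1$. Put $F(u)=f(|u|)u$. Derivatives in $u$ are real derivatives, and $\partial_uV$ and $DF$ are locally Hölder continuous. For $E=(\epsilon,\epsilon_1,n,n_1)$, the linearization of (3) at $U_j$ is

$$P_jE=\big(\epsilon_t-\epsilon_1,\ \ \epsilon_{1t}-\epsilon_{xx}+V_j\epsilon+F_jn,\ \ n_t-\nu n_{1x},\ \ n_{1t}-\nu n_x-\nu^{-1}(h_j\epsilon)_x\big).\tag{9}$$

Here $V_j=\partial_uV(u_j,r_j)$, $F_j=F(u_j)$ and $h_j\epsilon=m\beta\phi_j^{m-1}\operatorname{Re}(e^{-i\eta_j}\epsilon)$.

With the extra unknown $\epsilon_2=\epsilon_x$, the equation $P_jE=G$ becomes

$$\begin{aligned}&\epsilon_t=\epsilon_x+\epsilon_1-\epsilon_2+G_1,\qquad \epsilon_{1t}=\epsilon_{2x}-V_j\epsilon-F_jn+G_2,\qquad \epsilon_{2t}=\epsilon_{1x}+G_{1x},\\ &n_t=\nu n_{1x}+G_3,\qquad n_{1t}=\nu n_x+\nu^{-1}(h_j\epsilon_2+h_{jx}\epsilon)+G_4.\end{aligned}\tag{10}$$

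Conversely, every solution of (10) satisfies

$$(\partial_t-\partial_x)(\epsilon_x-\epsilon_2)=0.\tag{11}$$

Let $W=(e^{-i\eta_j}\epsilon,e^{-i\eta_j}\epsilon_1,e^{-i\eta_j}\epsilon_2,n,n_1)\in\mathbb R^8$. In the variables $(t,y)$, Eqs.(10) take the autonomous form

$$W_t=L_jW+\widetilde G,\qquad L_j=S\partial_y+M(y).$$

The constant matrix $S$ is symmetric, with the nonzero eigenvalues $c_j\pm1$ and $c_j\pm\nu$. The matrix $M$ has a bounded derivative and limits $M_\pm$ at $\pm\infty$.

We need the eigenvalues of $ikS+M_\pm$ for $k\in\mathbb R$. A mode with $\epsilon_2\ne\epsilon_x$ has an imaginary eigenvalue, by (11). For the other modes there are two possibilities.

At a zero end, either $\epsilon\neq0$ solves $\epsilon_{tt}-\epsilon_{xx}+a\epsilon=0$, or $\epsilon=0$ and $(n,n_1)$ is a free acoustic wave. The eigenvalue is again imaginary.

At a plateau $\rho$, take $n$ and the real and imaginary parts of $e^{-i\eta}\epsilon$ proportional to $e^{i(kx-\omega t)}$. The eigenvalue is $i(ck-\omega)$, where $\det\mathcal M(\omega)=0$ and

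$$\mathcal M(\omega)=\begin{pmatrix}k^2-\omega^2+p&2i\theta(ck-\omega)&k\sqrt q\\-2i\theta(ck-\omega)&k^2-\omega^2&0\\k\sqrt q&0&\nu^2k^2-\omega^2\end{pmatrix},\qquad\begin{aligned}p&=\rho[g'(\rho)+rf'(\rho)],\\ q&=m\beta\rho^mf(\rho).\end{aligned}\tag{12}$$

The two corner entries have been symmetrized, since only their product enters the determinant.

For a kink let $\Gamma_j$ be the supremum of $|\operatorname{Im}\omega|$ over all these roots and all real $k$. For a bell let $\Gamma_j=0$. Then $L_j$ satisfies the hypothesis of the next lemma with $\Gamma=\Gamma_j$.

**Lemma 1.** *Let $L=S\partial_y+M(y)$ be as above, acting in $L^2$ with domain $H^1$. Suppose that all eigenvalues of $ikS+M_\pm$, $k\in\mathbb R$, have real part at least $-\Gamma$. Let $\sigma>\Gamma$. Then the spectrum of $L$ in $\operatorname{Re}z\le-\sigma$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $\Pi$ is their total Riesz projection, there is $\sigma_1<\sigma$ such that, both in $L^2$ and in $H^{-1}$,*

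$$\|e^{-tL}(I-\Pi)\|\le Ce^{\sigma_1t},\qquad t\ge0.\tag{13}$$

*Proof.* We use two standard theorems.

- The operator $\partial_y-\mathcal A(y):H^1\to L^2$ is Fredholm if $\mathcal A$ is continuous and has limits at $\pm\infty$ without imaginary eigenvalues [15, Chapter 3].
- A $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in $\operatorname{Re}z\ge0$ (Gearhart–Prüss [16]).

The operator $L$ is a bounded perturbation of a skew-adjoint one, so it generates a group. By the first theorem, $z-L$ is Fredholm for $\operatorname{Re}z<-\Gamma$. It has an inverse of norm at most $1$ for $\operatorname{Re}z\le-\|M\|_\infty-1$. By the analytic Fredholm theorem, the spectrum in $\operatorname{Re}z<-\Gamma$ is discrete and of finite multiplicity.

Split $M=M^d+M^o$ into its diagonal and off-diagonal blocks with respect to the eigenspaces of $S$. Let $\lambda$ be an eigenvalue of $S$ whose eigenspace has codimension $n_\lambda$. As $k\to\infty$,

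$$(ik)^{-n_\lambda}\det\big(ik(S-\lambda)+M_\pm-z\big)$$

converges, locally uniformly in $z$, to a nonzero multiple of the characteristic polynomial of the $\lambda$-block of $M_\pm$. By Hurwitz's theorem, the eigenvalues of $M^d_\pm$ have real part at least $-\Gamma$.

Hence the preceding Fredholm argument also applies to $L^d=S\partial_y+M^d$. The unitary multiplier $e^{i\omega yS^{-1}}$ conjugates $L^d$ to $L^d+i\omega$ for every real $\omega$. So the spectrum of $L^d$ in $\operatorname{Re}z<-\Gamma$ is both discrete and invariant under vertical translation, and is therefore empty. The same conjugation shows that $(z-L^d)^{-1}$ is uniformly bounded in $\operatorname{Re}z\le-\sigma$.

Define an off-diagonal matrix $Z(y)$ by $Z-SZS^{-1}=M^o$. This is solvable block by block. A direct computation gives

$$(z-L)\Big(I+\frac Zz\Big)=\Big(I+\frac{SZS^{-1}}z\Big)(z-L^d)+\frac1z\big(SZS^{-1}M^d-MZ-SZ'\big).$$

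The last term is a multiplier of size $O(1/|z|)$. Thus $(z-L)^{-1}$ exists and is uniformly bounded for large $|z|$ in $\operatorname{Re}z\le-\sigma$.

Only finitely many eigenvalues therefore lie in this half-plane, and the resolvent restricted to $\ker\Pi$ is uniformly bounded there. The second theorem, applied to $-L-\sigma$, gives (13) in $L^2$. Finally, a resolvent of $L$ is an isomorphism $H^{-1}\to L^2$ commuting with $e^{tL}$ and $\Pi$. This gives (13) in $H^{-1}$. ∎

Fix $\sigma>\Gamma_j$ such that $L_j$ has no eigenvalue on $\operatorname{Re}z=-\sigma$, and let $d_j(\sigma)$ be the rank of $\Pi$. For $T\ge1$ and a weight $\mu(t,x)$ define

$$\|E\|_{Y^l}=\|e^{\sigma t}E\|_{L^2(T,\infty;X^l)},\qquad E_\mu=(\epsilon,\epsilon_1,\mu n,\mu n_1),\qquad \|E\|_{l,\mu}=\|E_\mu\|_{Y^l}.$$

We use $\mu_j=(\phi_j+1/T)^\delta$. This weight is small near $u=0$, where $h$ is not smooth, and it allows us to reach $m=1$. From now on $C$ is independent of $T$.

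**Lemma 2.** *Let $\delta>0$ be small and $l=0,-1$. There is a linear map $\pi_j$ into $\mathbb R^{d_j}$, with $|\pi_jE|\le C\|E\|_{l,\mu_j}$, which depends only on the values of $E$ within a fixed distance of the point $(T,c_jT)$ and has the following property. For $G\in Y^l$ and $\xi\in\mathbb R^{d_j}$, the problem $P_jE=G$, $\pi_jE=\xi$ has a unique solution in $Y^l$, and*

$$\|E\|_{l,\mu_j}\le C\big(\|G\|_{l,\mu_j}+|\xi|\big).\tag{14}$$

*Proof.* First omit the weight $\mu_j$. By (13) and Young's inequality,

$$W(t)=\int_T^te^{(t-t')L_j}\Pi\widetilde G\,dt'-\int_t^\infty e^{(t-t')L_j}(I-\Pi)\widetilde G\,dt'$$

satisfies $\|e^{\sigma t}W\|_{L^2H^l}\le C\|G\|_{Y^l}$. By (13) again, the homogeneous solutions in this space are exactly $e^{(t-T)L_j}W_0$ with $W_0\in\operatorname{Ran}\Pi$. For all these solutions (11) preserves $\|\epsilon_x-\epsilon_2\|_{H^{l-1}}$, so decay forces $\epsilon_2=\epsilon_x$.

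Choose $d_j$ test functions of $(t-T,y)\in(0,\infty)\times\mathbb R$ dual to a basis of the homogeneous solutions. Let $\pi_jE$ be $e^{\sigma T}$ times the pairings of $W$ with them. This proves the lemma without the weight.

The first and second derivatives of $\log\mu_j$ are $O(\delta)$, and $F_j/\mu_j$ is bounded in $W^{1,\infty}$. Let $E^0=(0,0,n^0,n_1^0)$ solve the free acoustic system with source $(G_3,G_4)$, integrated from $t=+\infty$. This integration has norm at most $1/\sigma$ in $Y^l$, and commuting with $\mu_j$ produces terms of size $O(\delta)$. For small $\delta$ we get $\|E^0\|_{l,\mu_j}\le C\|G\|_{l,\mu_j}$.

Now $P_j(E-E^0)=(G_1,G_2-F_jn^0,0,0)$ has unweighted norm at most $C\|G\|_{l,\mu_j}$. The unweighted estimate for $E-E^0$ gives (14), because $\mu_j$ is bounded in $W^{1,\infty}$ and bounded below on the supports of the test functions. ∎

## 4. Multi-wave solutions of Eqs.(2)

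Below, $o(1)$ denotes a quantity which tends to zero as $T\to\infty$, uniformly in $(t,x)$ and in the unknowns.

### 4.1 The general equations with $m\ge1$

Take a train and impose the constraint condition

$$\Gamma:=\max_j\Gamma_j<\gamma.\tag{15}$$

It holds automatically for a train of bells. Choose $\sigma\in(\Gamma,\gamma)$ such that no $L_j$ has an eigenvalue of real part $-\sigma$. By Lemma 1 this excludes only a discrete subset of $(\Gamma,\gamma)$. Put

$$d=\sum_jd_j(\sigma),\qquad \pi=(\pi_1,\dots,\pi_N),\qquad \mu=(\Phi+1/T)^\delta.$$

**Gluing the linear problems.** Choose smooth functions $\zeta_j\ge0$ of $x/t$ with $\sum\zeta_j^2=1$. We require that $\zeta_j=1$ near $x/t=c_j$ and that $\zeta_j$ is supported in $c_{j-1}<x/t<c_{j+1}$, where $c_0=-\infty$ and $c_{N+1}=+\infty$. Their derivatives are $O(1/T)$.

On $\operatorname{supp}\zeta_j$, every $\phi_i$ with $i\ne j$ is exponentially small in $t$. For large $T$ this has two consequences.

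- (a) On $\operatorname{supp}\zeta_j$, the ratios $(\mu/\mu_j)^{\pm1}$ and their first derivatives are bounded.
- (b) Where $\Phi\le1/T$ we have $\mu\le(2/T)^\delta$. Near any other point a single $\zeta_j$ equals $1$, and $\phi_j$ is the largest profile and is at least $1/(2T)$.

Let $P$ be the operator (9) with the coefficients

$$V_*=\partial_uV(u_*,r_*),\qquad F_*=F(u_*),\qquad h_*=\sum_j\zeta_j^2h_j.$$

On $\operatorname{supp}\zeta_j$, the quantities $V_*-V_j$, $F_*-F_j$ and $(F_*-F_j)_x$ are exponentially small, while $\mu^{-1}\le T^\delta$. By (b), $\mu(h_*-h_j)$ and $\mu(h_*-h_j)_x$ are $o(1)$ there. The commutators of $P$ and $P_j$ with $\zeta_j$ are $O(1/T)$. So for $l=0,-1$,

$$\|(\zeta_jP-P_j\zeta_j)E\|_{l,\mu_j}\le o(1)\|E\|_{l,\mu},\qquad \|(P\zeta_j-\zeta_jP_j)E\|_{l,\mu}\le o(1)\|E\|_{l,\mu_j}.\tag{16}$$

Moreover, $\pi_j(\zeta_iE)$ equals $\pi_jE$ if $i=j$ and is zero otherwise.

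Write $E=\sum\zeta_j(\zeta_jE)$ and apply (14) to each $\zeta_jE$. The first inequality in (16) gives

$$\|E\|_{l,\mu}\le C\big(\|PE\|_{l,\mu}+|\pi E|\big).\tag{17}$$

Given $G$ and $\xi=(\xi_1,\dots,\xi_N)$, solve $P_jE_j=\zeta_jG$, $\pi_jE_j=\xi_j$, and put $E=\sum\zeta_jE_j$. Then $\pi E=\xi$, and the second inequality in (16) gives

$$\|PE-G\|_{l,\mu}\le o(1)(\|G\|_{l,\mu}+|\xi|).$$

A Neumann series and (17) show that $(P,\pi)$ has a bounded inverse.

For $l=0$, the function $E_\mu$ solves the free Klein-Gordon and acoustic equations with a source whose $Y^0$ norm is at most $C(\|E\|_{0,\mu}+\|PE\|_{0,\mu})$. Duhamel's formula gives $E\in C([T,\infty);X)$ and

$$\sup_{t\ge T}e^{\sigma t}\|E_\mu(t)\|_X\le C\big(\|PE\|_{0,\mu}+|\pi E|\big).\tag{18}$$

**The nonlinear terms.** Substituting $U=R+E$ into (3) yields

$$PE=\mathcal G(E):=(0,-\mathcal V,0,\nu^{-1}\mathcal H_x),$$

$$\mathcal V=V(u_*+\epsilon,r_*+n)-\sum_jV(u_j,r_j)-V_*\epsilon-F_*n,\qquad \mathcal H=h(u_*+\epsilon)-\sum_jh(u_j)-h_*\epsilon.$$

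Let $K$ be the set of $E$ with $\|E\|_{0,\mu}\le1$ and $\|E_\mu(t)\|_X\le e^{-\sigma t}$ for almost all $t\ge T$. By weak lower semicontinuity, $K$ is complete for $\|\cdot\|_{-1,\mu}$. On $K$ we have $|\epsilon|\le Ce^{-\sigma T}=o(1)\mu$.

At a given point let $\phi_j$ be the largest profile. Since $m\ge1$, the quantities $u_i$, $u_{ix}$, $r_i$ and $h(u_i)_x$ are $O(\Psi)$ for $i\ne j$. It follows that

$$|\mathcal V|\le C\Psi+o(1)(|\epsilon|+\mu|n|).$$

Put $\psi=u_*-u_j+\epsilon$, so that $|\psi|\le Ce^{-\sigma T}$. We always have

$$|(h(u_j+\psi)-h(u_j))_x|\le C(|\psi|+|\psi_x|).$$

For $|\psi|\le\phi_j/2$ this follows from $|D^2h(u)|\le C/|u|$ and $|u_{jx}|\le C\phi_j$. For $|\psi|>\phi_j/2$ it follows from the Lipschitz property of $h$ and $|u_{jx}|\le C|\psi|$. We use this bound where $\Phi\le1/T$, since $\mu=o(1)$ there.

Where $\Phi>1/T$, (b) gives $h_*=h_j$ and $|u_j|\ge1/(2T)$. Taylor's formula then gives

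$$|(h(u_j+\psi)-h(u_j)-h_j\psi)_x|\le CT^2|\psi|(|\psi|+|\psi_x|).$$

In both regions $\mu|\mathcal H_x|\le C\Psi+o(1)(|\epsilon|+|\epsilon_x|)$. By (8),

$$\|\mathcal G(E)\|_{0,\mu}\le Ce^{-(\gamma-\sigma)T}+o(1)=o(1),\qquad E\in K.\tag{19}$$

Differences are estimated with one derivative less. For $E,E'\in K$,

$$\begin{aligned}\mathcal V-\mathcal V'={}&[V(u_*+\epsilon,r_*)-V(u_*+\epsilon',r_*)-V_*(\epsilon-\epsilon')]\\&+n'[F(u_*+\epsilon)-F(u_*+\epsilon')]+[F(u_*+\epsilon)-F_*](n-n').\end{aligned}$$

The first term is at most $o(1)|\epsilon-\epsilon'|$. The second has $L^1$ norm at most $CT^\delta e^{-\sigma T}\|\epsilon-\epsilon'\|_{L^2}$, and $L^1\subset H^{-1}$. In the third, the factor $\mu^{-1}[F(u_*+\epsilon)-F_*]$ is $o(1)$ in $L^\infty$. Its derivative is $o(1)$ in $L^2+L^\infty$, by the Hölder continuity of $DF$. It is therefore a multiplier of norm $o(1)$ on $H^1$, and by duality on $H^{-1}$.

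Next, $\mu|\mathcal H-\mathcal H'|\le o(1)|\epsilon-\epsilon'|$. Where $\Phi\le1/T$ this follows from the Lipschitz property of $h$, and elsewhere from $|D^2h|\le CT$. Since $|\mu_x|\le C\mu$, we conclude that at almost every time

$$\|(\mathcal G(E)-\mathcal G(E'))_\mu\|_{X^{-1}}\le o(1)\|(E-E')_\mu\|_{X^{-1}}.\tag{20}$$

These estimates yield the main result.

**Theorem 1.** *Let $m\ge1$, let $U_1,\dots,U_N$ be a train satisfying (15), and let $\sigma$ and $d$ be as above. There are $\xi_0>0$ and $T_0$ with the following properties.*

*(i) For $T\ge T_0$ and $\xi\in\mathbb R^d$ with $|\xi|\le\xi_0$, Eqs.(3) have a solution $U^\xi$ with $U^\xi-R\in C([T,\infty);X)$, $\pi(U^\xi-R)=\xi$ and*

$$\Big\|U^\xi(t)-\sum_{j=1}^NU_j(t)\Big\|_X\le C_Te^{-\sigma t}.$$

*The map $\xi\mapsto U^\xi-R$ is Lipschitz into $Y^{-1}$. Different values of $\xi$ give solutions which differ at every time.*

*(ii) Every solution with $\|U(t)-R(t)\|_X=O(e^{-\sigma't})$ for some $\sigma'>\sigma$ coincides on $[T,\infty)$, for each large $T$, with one of the $U^\xi$.*

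*(iii) Let $\Gamma=0$. The solution converging to $R$ at some exponential rate is unique for large times if and only if no $L_j$ has an eigenvalue with negative real part.*

*Proof.* By (17)–(20), the map $E\mapsto(P,\pi)^{-1}(\mathcal G(E),\xi)$ is a contraction of $K$ for small $\xi_0$ and large $T$. Its fixed point depends on $\xi$ in a Lipschitz way, and it gives $U^\xi$. If two fixed points agree at one time, then (20) and Gronwall's inequality in $X^{-1}$ show that they agree on $[T,\infty)$. They then have the same $\xi$. This proves (i).

In (ii), $E=U-R$ belongs to $K$ for large $T$, and $|\pi E|\le C\|E\|_{0,\mu}=o(1)$. So $E$ is the fixed point with $\xi=\pi E$.

For (iii), suppose first that there is no such eigenvalue. Then $d=0$ for every $\sigma>0$, and (ii) with small $\sigma$ gives uniqueness. If there is one, then $d\ge1$ for small $\sigma$, and (i) gives infinitely many solutions. ∎

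Note 1: For a bell, the symmetry $(t,x,u)\mapsto(-t,-x,\bar u)$ conjugates $L_j$ to $-L_j$. The condition in (iii) then says that the spectrum of $L_j$ is purely imaginary, that is, the wave is spectrally stable.

Note 2: The system of Ref.[4] is the case $\nu=1$, $m=2$, $f$ constant and $g(\rho)=1+\mathrm{const}\cdot\rho^2$. The convergence rate stated there is $\gamma/8$. Theorem 1 gives every rate below $\gamma$.

### 4.2 The three special types with $m\ge1$

Here $s\ge1$ for Types I and II, and $s\ge\frac12$ for Type III. It remains to check (15).

Let $\omega$ be a root of $\det\mathcal M$ in (12), with unit null vector $\mathbf v$. The equation $\langle\mathcal M(\omega)\mathbf v,\mathbf v\rangle=0$ has the form

$$(\omega-\omega_0)^2=\Theta_1+i\Theta_2,\qquad \Theta_1\ge\operatorname{Re}\langle\mathcal M(ck)\mathbf v,\mathbf v\rangle,\tag{21}$$

with $\omega_0,\Theta_1,\Theta_2$ real. If $q\ge0$ then $\Theta_2=0$. If $q<0$ then $|\Theta_2|\le|k|\sqrt{|q|}$.

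**Case 4.2.1 (bells, all three types).** Here $\Gamma=0$. *Theorem 1 holds for any finite family of the waves (6) with distinct speeds.*

**Case 4.2.2 (kinks of Type II).** Formula (7) requires $b_1<0<b_2$. Hence $b\beta>0$ and $q>0$. The kink approaches its plateau at the rate $s\kappa$, so linearizing (4) there gives

$$\Lambda(p-\Lambda q)=s^2\kappa^2>0.$$

It follows that $\mathcal M(ck)$ is positive semidefinite. By (21), $\omega$ is real, so $\Gamma=0$. *For Type II, Theorem 1 holds for every train, with no further condition on the speeds.*

**Case 4.2.3 (kinks of Types I and III).** Now (7) requires $\alpha<0$ and $b\beta<0$. Hence $q<0$ and $\Theta_1\ge k^2/\Lambda-|p|$. If $(\operatorname{Im}\omega)^2>|p|$, the real part of (21) gives $|\operatorname{Re}\omega-\omega_0|>|k|/\sqrt\Lambda$. The imaginary part then gives $2|\operatorname{Im}\omega|\le\sqrt{\Lambda|q|}$. Thus

$$\Gamma_j^2\le\max\big(|p|,\tfrac14\Lambda|q|\big).$$

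As $|c|\to1$, Eqs.(5) and (7) give

$$\kappa^2\to\frac{(s+1)\alpha^2}{(s+2)^2|b\beta|},\qquad \rho^s=O(\Lambda^{-1}),\qquad p=O(\Lambda^{-1}),\qquad q=O(\Lambda^{-2}).$$

These kinks exist, because $\theta^2=a\Lambda-\kappa^2>0$ for large $\Lambda$. Moreover $\Gamma_j=O(\Lambda^{-1/2})$, while $\gamma$ stays bounded below. *Given any bells with distinct speeds, Theorem 1 holds after adding a kink at one or both ends, provided the left kink has speed close enough to $-1$ and the right kink has speed close enough to $1$.*

### 4.3 The three special types with $0<m<1$

Now $s\le m<1$, and $u\in H^1$ no longer implies that $|u|^m$ is locally in $H^1$. We work with pointwise bounds and show that $u$ can vanish only to first order along characteristics.

Take bells with speeds $c_j=\tanh\chi_j$, and put $\hat\kappa_j=\kappa_j/\cosh\chi_j\le\sqrt a$. Assume

$$\hat\kappa_j\ge1/M_0,\qquad \max\phi_j\le M_0,\qquad \chi_{j+1}-\chi_j\ge\Delta.\tag{22}$$

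Constants $C_0$ depend only on $M_0$ and the coefficients and exponents of the equations. The constants $C$ and the terms $o(1)$ may depend on the waves. We shall choose $\sigma\ge1$ large in terms of $C_0$, then $\Delta$, and finally $T$.

Divide (5) by $\Lambda\phi^2$ and evaluate it at the maximum of $\phi_j$. The only term still containing $\Lambda$ is, up to sign, a fixed multiple of $\|f(\phi_j)\|_\infty\|r_j\|_\infty$. This gives the first of the following bounds, and the other two follow from it:

$$\|f(\phi_j)\|_\infty\|r_j\|_\infty\le C_0,\qquad |\partial_uV(u_j,r_j)|\le C_0,\qquad |\phi_j'|+|u_{jx}|\le C_0\phi_j\cosh\chi_j.\tag{23}$$

**The weight.** We work in the cone $\mathcal C_T=\{t\ge T+|x|\}$. Let $\chi'=\operatorname{artanh}(x/t)$, and let $\chi$ be the point of $[\chi_1,\chi_N]$ nearest to $\chi'$. Put

$$D_\pm=\partial_t\pm\partial_x,\qquad \lambda_\pm=e^{\mp\chi},\qquad \tau=t\cosh\chi-x\sinh\chi,\qquad \Omega=e^{-\sigma\tau}.$$

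Then $D_\pm\tau=\lambda_\pm$ and $\tau\ge t/C$, and the derivatives of $\lambda_\pm$ are $O(1/t)$.

We have $D_\pm\phi_j=\pm e^{\mp\chi_j}\phi_j'/\cosh\chi_j$. This is positive only on the side of the bell where $\pm(\chi-\chi_j)\le o(1)$. Hence $D_\pm\Phi\le C_0\lambda_\pm\Phi$. For large $\sigma$ it follows that

$$-D_\mp(\lambda_\pm\Phi\Omega)\ge\tfrac\sigma2\Phi\Omega,\qquad -D_\pm(\Phi\Omega)\ge\tfrac\sigma2\lambda_\pm\Phi\Omega.\tag{24}$$

The profile $\phi_j$ is comparable to $\exp\big(-\hat\kappa_j\sqrt{t^2-x^2}\sinh|\chi'-\chi_j|\big)$, and $\tau=\sqrt{t^2-x^2}\cosh(\chi'-\chi)$. The inequality $\sinh(A+B)\ge\cosh A\sinh B$, for $A,B\ge0$, gives two facts.

- For all $j$ except possibly one, $|\chi-\chi_j|\ge\Delta/2$, and so $\phi_j\le C\exp(-\tau\sinh(\Delta/2)/M_0)$.
- If $i\ne j$, $\chi_j$ lies between $\chi'$ and $\chi_i$, and $\sinh\Delta>M_0\sqrt a$, then $\phi_i/\phi_j\le C\exp\big(-\tau(M_0^{-1}\sinh\Delta-\sqrt a)\big)$.

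Choose $\Delta$ with $s\sinh(\Delta/2)>M_0\sigma$ and $\sinh\Delta>M_0\sqrt a$. Then

$$\Psi^s=o(1)\Omega,\tag{25}$$

and at each point all profiles except the one or two adjacent to $\chi'$ are $o(1)\Phi$.

**The zeros of $u$.** Suppose $|u_*|\le\Phi/4$ at some point. Then $\chi_j<\chi'<\chi_{j+1}$ for some $j$, and $\phi_j,\phi_{j+1}\ge\Phi/4$. Both profiles are $o(1)$ by (25). So the point lies in the right tail of $\phi_j$ and the left tail of $\phi_{j+1}$, where

$$\operatorname{Re}\frac{D_\pm u_j}{u_j}=\mp\hat\kappa_je^{\mp\chi_j}+o(1),\qquad \operatorname{Re}\frac{D_\pm u_{j+1}}{u_{j+1}}=\pm\hat\kappa_{j+1}e^{\mp\chi_{j+1}}+o(1).$$

The signs are opposite, so $|D_\pm u_*-(D_\pm u_j/u_j)u_*|\ge\Phi/C$. Consequently, for either sign,

$$|u_*|+|D_\pm u_*|\ge\Phi/C\quad\text{throughout }\mathcal C_T.$$

Let $K'$ be the set of Lipschitz functions $\epsilon$ on $\mathcal C_T$ with

$$|\epsilon|\le\Phi\Omega,\qquad |D_\pm\epsilon|\le\lambda_\pm\Phi\Omega.$$

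It is convex, and compact for locally uniform convergence. Let $u=u_*+\epsilon$ with $\epsilon\in K'$.

The first and second derivatives of $u_*$ and $\Phi$ are $O(\Phi)$. So on a characteristic segment of small fixed length there are two possibilities. Either $|u|\ge\Phi/C$ throughout, or the component of $D_\pm u$ in one fixed direction of $\mathbb C$ is at least $\Phi/C$. In the second case $|u|\ge\Phi|t-t_0|/C$ for some $t_0$. Since $m>0$, the function

$$J=(\Phi/|u|)^{1-m}\ge\tfrac12$$

has integral at most $C$ over every characteristic segment of unit length. In particular $h(u)\in W^{1,1}_{\rm loc}$.

**The fixed point.** Define $I_\pm G(t,x)=-\int_0^\infty G(t+t',x\pm t')\,dt'$, so that $D_\pm I_\pm G=G$. In this subsection put

$$\mathcal H=h(u)-\sum_jh(u_j),\qquad n=\tfrac12(I_--I_+)\mathcal H_x,$$

$$\mathcal V=V(u,r_*+n)-\sum_jV(u_j,r_j),\qquad \tilde\epsilon=-I_+I_-\mathcal V.$$

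Then $D_+D_-n=\mathcal H_{xx}$ and $D_+D_-\tilde\epsilon=-\mathcal V$. A fixed point of $\epsilon\mapsto\tilde\epsilon$ therefore gives a solution $(u,r_*+n)$ of Eqs.(2).

At a given point let $\phi_j$ be the largest profile. If $\Psi\le\phi_j/4$, then $|u-u_j|\le\phi_j/2$, and the mean value theorem with (23) gives

$$|\mathcal H_x|\le C_0(\cosh\chi+\cosh\chi_j)\phi_j^m\Omega+C\Psi^m.$$

If $\Psi>\phi_j/4$, then directly $|\mathcal H_x|\le C\Psi^mJ$.

In the strip $|x-c_jt|\le\sqrt t$ we have $\chi=\chi_j+o(1)$, and outside it $\phi_j=o(1)$. Also $|r_j|=|\beta|\phi_j^m\cosh^2\chi_j$. Together with (25) this gives

$$|\mathcal H_x|\le\Omega\Big[C_0\sum_j\frac{\|r_j\|_\infty}{\cosh\chi_j}\mathbf 1_{\{|x-c_jt|\le\sqrt t\}}+o(1)J\Big].$$

Integrate this along a forward characteristic. The term containing $J$ contributes $o(1)\Omega$. So does the part $t'\ge t^{1/4}$, because $\Omega$ decays exponentially along the ray. The remaining part meets the $j$-th strip only if it starts in $|x-c_jt|\le2\sqrt t$. In that case the integral of $\Omega$ over it is at most $4\sigma^{-1}\Omega\cosh\chi_j$. Hence

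$$|n|\le\Omega\Big[\frac{C_0}\sigma\sum_j\|r_j\|_\infty\mathbf 1_{\{|x-c_jt|\le2\sqrt t\}}+o(1)\Big].\tag{26}$$

These wider strips are disjoint for large $T$. Now write

$$\mathcal V=\Big[V(u_*,r_*)-\sum_jV(u_j,r_j)\Big]+[V(u,r_*)-V(u_*,r_*)]+nF(u).$$

In the first bracket the linear terms $au$ cancel. What remains is at most $C(\Phi\Psi^s+\Phi^s\Psi)\le C\Phi\Psi^s=o(1)\Phi\Omega$. The second bracket is at most $C_0|\epsilon|$, by (23) and the continuity of $\partial_uV$. The last term is at most $C_0\Phi\Omega$, by (26) and the first bound in (23). Thus $|\mathcal V|\le C_0\Phi\Omega$, and (24) yields

$$|D_\pm\tilde\epsilon|\le\frac{2C_0}\sigma\lambda_\pm\Phi\Omega,\qquad |\tilde\epsilon|\le\frac{4C_0}{\sigma^2}\Phi\Omega.$$

For large $\sigma$, the set $K'$ is mapped into itself.

To check continuity, let a sequence converge in $K'$. The corresponding $\mathcal H$ converge locally uniformly, and the tails of the integrals defining $n$ are uniformly small. So the functions $n$ converge as distributions, and by (26) weak-$*$ in $L^\infty$. Since $V$ is affine in $r$, the functions $\mathcal V$ also converge weak-$*$. They are dominated by the integrable function $C\Omega$, so the $\tilde\epsilon$ converge pointwise, and hence in $K'$. The Schauder–Tychonoff theorem gives a fixed point, and we have proved the following.

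**Theorem 2.** *Consider Type I, II or III with $0<m<1$. For every $M_0$ there is $\Delta$, independent of $N$, with the following property. For any $N$ bells satisfying (22) and all large $T$, Eqs.(2) have a distributional solution in $\mathcal C_T$, with $u$ Lipschitz and $r$ bounded, such that*

$$\Big|u-\sum_ju_j\Big|+\Big|\nabla_{t,x}\Big(u-\sum_ju_j\Big)\Big|+\Big|r-\sum_jr_j\Big|\le Ce^{-t/C}\quad\text{a.e. in }\mathcal C_T.$$

Note 3: If $b\beta>0$, then for each $\hat\kappa\in(0,\sqrt a]$ formula (6) gives a bell for all large $|\chi|$, and its amplitude tends to zero as $|\chi|\to\infty$. So (22) can be met for every $N$, every $\alpha$ and every $m\in(0,1)$.

## 5. Conclusions and Discussions

First, for every real $m\ge1$, any finite family of bell-type waves of Eqs.(2) with distinct speeds is the asymptotic state of an exact solution. Kinks may be attached at both ends. This holds without further condition for Type II, and under (15) for Types I and III.

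Second, the solutions converging at a given exponential rate lie in a finite-dimensional family. Its dimension is the sum of the eigenvalue counts $d_j(\sigma)$ of the single waves. For bells, uniqueness is equivalent to spectral stability of every wave.

Third, for $0<m<1$, multi-solitons with large relative rapidities exist in a forward light cone. When $b\beta>0$, each of the three systems of Ref.[1] with $a>0$ therefore has $N$-soliton solutions for every $N$ and every positive power.

The solutions are obtained as fixed points and are not in closed form. Several questions remain open: trains containing the algebraic or sinusoidal waves of Ref.[1], kinks violating (15), classification without an exponential rate, and arbitrary speeds or uniqueness when $m<1$.
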